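\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}[1]{(\ref{#1})}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newenvironment{stm}[1]{\par\medskip\noindent$\blacksquare$\ {\sf #1:}\ }{\hfill$\blacksquare$\par\medskip}
\newenvironment{setting}[1]{\par\medskip\noindent{\sf Setting #1:}\ }{\par\medskip}

\begin{document}

\title{Covariant Thermodynamics of Interacting Multi-Component Systems:\\
Statics Determines the Entropy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} The entropy identity of a relativistic mixture with partial velocities, temperatures and spins is solved for non-additive equations of state. Suppose that the partial energy-momentum tensors are symmetric and that the mixture tends to the vacuum at low temperature. Then exactly one set of reversible mass, energy-momentum, spin and entropy currents obeys the entropy principle and reproduces a given entropy of the mixture at rest. This holds for all relative velocities. Without spin, the currents follow from the static densities by one universal Lorentz invariant integral. The partial pressures, the entrainment coefficients, an additive decomposition of the 4-entropy and a necessary and sufficient causality criterion for comoving states are derived. Finally, the Newtonian counterpart is proved, giving a symmetric hyperbolic system in divergence form for non-additive concave entropies.

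\section{Introduction}

In a detailed description of a mixture, every component has its own velocity, its own temperature and its own balance equations. Muschik \cite{MU} formulates this description covariantly, including spin. The interaction enters through additional terms $W^{Akl}_B$ in the partial energy-momentum tensors, and the entropy is constructed from an entropy identity with Lagrange multipliers \cite{MUBO}. The interaction terms remain unspecified there. The entropy density, the entropy flux, the multipliers and the additivity of the 4-entropies are fixed by a sequence of settings, and the resulting entropy is regarded as one choice among many.

Related questions have been studied in Newtonian physics. Ruggeri and Simi\'c \cite{RS} obtain a symmetric hyperbolic multi-temperature theory for components with separate equations of state. Bothe and Ruggeri \cite{BR1} admit a non-additive entropy. In their theory, one weighted sum of the partial pressures is determined, but the individual pressures are not. They also prove \cite{BR2} that the usual Euler fluxes of the components possess generating potentials only if the entropy is locally additive, so that their symmetric formulation is confined to this case. In relativity, Carter's theory \cite{CA,GA} describes interacting components. There, the dependence on the relative velocities is an independent input, and the partial momentum equations are not in divergence form.

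Here, the form of the partial currents is not prescribed but is obtained from the entropy principle. The only material input is the entropy of the mixture at rest, an in general non-additive function of all partial densities. We prove that this function, together with the anti-symmetric parts of the partial energy-momentum tensors, determines all reversible currents at all relative velocities. We also prove that, under a smoothness and decay condition, every such function is realized with symmetric tensors (Theorem 1). Thus the interaction tensors, the multipliers and the 4-entropy left to choice in \cite{MU} can be computed. The Newtonian version (Theorem 2) fixes the pressures left open in \cite{BR1}. It also shows that the restriction to additive entropies in \cite{BR2} disappears if the Euler fluxes are replaced by uniquely determined other ones.

Several tools are taken from earlier work. Multipliers and generating potentials are those of \cite{LIU,RST,GL}, and their use for one fluid with spin is found in \cite{AGSS}. That symmetry conditions strongly restrict a closure is known from the extended thermodynamics of a single gas \cite{LMR,CP}, and potentials written as momentum integrals appear in \cite{RN}. The symmetry conditions of a mixture turn out to be the ultrahyperbolic equations of John \cite{JO}. We reduce them to an equation of Euler-Poisson-Darboux type \cite{WE} and solve them by a kernel similar to those of Riesz \cite{RI}.

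After the balance equations in sect.\ref{BAL}, the entropy identity is set up and the main theorem is stated in sect.\ref{EI}. Its proof occupies sect.\ref{EX}. The consequences for the mixture follow in sect.\ref{MIX}, entropy production and equilibrium in sect.\ref{EQ}, and the Newtonian case in sect.\ref{NEW}. The paper ends with a summary and an appendix on the integral kernel.

\section{The Balance Equations\label{BAL}}
\subsection{The components}

We use $c=k_B=1$ and the signature $(+,-,-,-)$. The component indices $A,B$ run from $1$ to $Z$ and are summed only if a sum is written. The open future cone is $\mathcal C$, and $|y|:=\sqrt{y\cdot y}$ for $y\in\mathcal C$. Covariance refers to the proper orthochronous Lorentz group. The projector perpendicular to a 4-velocity $u^k$ is $h^{kl}:=g^{kl}-u^ku^l$.

The mass flux, the energy-momentum tensor and the spin tensor of the $A$-component satisfy
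\begin{equation}\label{B1}
N^{Ak}{}_{;k}=\Gamma^A,\qquad T^{Akl}{}_{;k}=k^{Al},\qquad
S^{Akab}{}_{;k}=2T^{A[ab]}+m^{Aab}.
\end{equation}
As in \cite{MU}, these currents include the interaction and may depend on the state of all components.

\subsection{The mixture}

The currents of the mixture are the sums of the partial ones. Each of the sources $\Gamma^A$, $k^{Al}$, $m^{Aab}$ consists of an external and an internal part, marked by $ex$ and $in$. The internal parts describe reactions, friction, heat exchange and spin exchange, and they obey
\begin{equation}\label{B2}
\Gamma^A_{in}=\sum_r\nu^A_rR_r,\qquad \sum_A k^{Al}_{in}=0,\qquad \sum_A m^{Aab}_{in}=0.
\end{equation}
Here, $R_r$ are the reaction rates and $\nu^A_r$ the mass-weighted stoichiometric coefficients.

\section{The Entropy Identity\label{EI}}
\subsection{Fields of Lagrange multipliers}

With multipliers $\alpha^A$, $\beta^A_l$ and $\omega^A_{ab}=-\omega^A_{ba}$, we write the entropy identity of the mixture as
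\begin{equation}\label{E1}
{\sf S}^k\equiv X^k+\sum_A\Big(\beta^A_lT^{Akl}-\alpha^AN^{Ak}-\tfrac12\omega^A_{ab}S^{Akab}\Big).
\end{equation}
So far this only defines the {\em 4-potential} $X^k$.

Until sect.\ref{EQ} we consider {\em reversible currents}: the currents and the internal sources are functions of $11Z$ fields, not of their gradients. The sources may be dissipative. We recall the classical exploitation of the entropy principle \cite{LIU,RST,GL}. If the time components of the currents determine the fields locally, the balances \R{B1} fix the time derivatives and leave the spatial derivatives arbitrary. The entropy production is affine in the latter, so it can be non-negative only if it does not depend on them. This means that there are multipliers for which the covariant Gibbs equation
\begin{equation}\label{E2}
d{\sf S}^k=\sum_A\Big(\beta^A_l\,dT^{Akl}-\alpha^AdN^{Ak}-\tfrac12\omega^A_{ab}\,dS^{Akab}\Big)
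\end{equation}
holds. By \R{E1}, it is equivalent to
\begin{equation}\label{E3}
dX^k=\sum_A\Big(-T^{Akl}d\beta^A_l+N^{Ak}d\alpha^A+\tfrac12S^{Akab}d\omega^A_{ab}\Big).
\end{equation}
The partial temperatures and chemical potentials\footnote{with the usual sign of $\mu^A$, which is opposite to that in \cite{MU}} are $\Theta^A:=1/|\beta^A|$ and $\mu^A:=\Theta^A\alpha^A$. We take the multipliers as state variables.

\begin{setting}{I}
$X^k$ is a smooth Lorentz covariant function of $\beta=(\beta^1,\dots,\beta^Z)\in\mathcal C^Z$, of $\alpha$ in an open box of $\mathbb R^Z$, and of $\omega$. It is a polynomial of arbitrary degree in $\omega$. The currents are given by \R{E3}.
\end{setting}

A function $f(\beta,\alpha)$ is called {\em of order} $-\kappa$ if the functions $\lambda^\kappa f(\lambda\beta,\alpha)$ and each of their derivatives with respect to $\beta$ and $\alpha$ are bounded on compact sets, uniformly in $\lambda\geq1$. The same term is used for functions of $b\in(0,\infty)^Z$ and $\alpha$. For polynomials in $\omega$, it refers to the coefficients.

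\begin{setting}{II}
$X^k$ is of order $-\kappa$ for some $\kappa>1$.
\end{setting}

This is a vacuum condition: the matter disappears when all temperatures tend to zero at fixed $\alpha$. Radiation has $\kappa=3$, a fluid with constant sound speed $c_s<1$ has $\kappa=1/c_s^2$, and a massive Boltzmann gas admits every $\kappa$.

\begin{setting}{III}
The reversible partial tensors are symmetric, $T^{A[kl]}=0$.
\end{setting}

This expresses that the reversible currents exert no torque on a component. Dissipative anti-symmetric parts are admitted in sect.\ref{EQ}.

\subsection{Comoving states and the static potential}

A state is {\em comoving} if $\beta^A=b_Au$ with a common 4-velocity $u$. The reciprocal temperatures $b_A=1/\Theta^A$ may differ. On these states we define the {\em static potential}
\begin{equation}\label{E4}
P:=u_kX^k .
\end{equation}
Without spin, $P$ depends only on $b=(b_1,\dots,b_Z)$ and $\alpha$. According to \R{E1} and \R{E3}, the rest densities of energy, mass and entropy are then
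\begin{equation}\label{E5}
e^A=-\pd{P}{b_A},\qquad \varrho^A=\pd{P}{\alpha^A},\qquad
s=P+\sum_A(b_Ae^A-\alpha^A\varrho^A).
\end{equation}
Hence $P$ is the Legendre transform of the static entropy $s(e^1,\dots,e^Z,\varrho^1,\dots,\varrho^Z)$. It contains no information on relative motion. With spin, $P$ is a Lorentz invariant function of $b,\alpha,u,\omega$.

The multiplier of $T^{Akl}$ selected by Settings VII, IX and XIII of \cite{MU} adds up to $u_l/\Theta^A$, with the velocity $u_l$ of the mixture. It therefore always has the comoving form. In contrast, already for free perfect fluids in relative motion, \R{E2} requires $\beta^A_l=u^A_l/\Theta^A$ with the partial velocities $u^A_l$.

\subsection{The solution of the entropy identity}

On $H:=\{v\in\mathcal C:\ v\cdot v\geq1\}$ we consider the linear functional
\begin{equation}\label{E6}
\av{f}:=\frac{2}{\pi^2}\int_H\frac{\mathcal D^2f(v)}{\sqrt{v\cdot v-1}}\,d^4v,\qquad
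\mathcal Df:=\pd{}{v^0}\Big(\frac{f}{2v^0}\Big).
\end{equation}
It is Lorentz invariant (Appendix \ref{APP}) and does not depend on the material. We abbreviate $v\cdot\beta:=(v\cdot\beta^1,\dots,v\cdot\beta^Z)$.

\begin{stm}{Theorem 1}
(a) Two 4-potentials which satisfy Settings I and II, and which have the same static potential and the same anti-symmetric parts $T^{A[kl]}$, are equal in all states.

(b) Let $P$ be smooth, Lorentz invariant, polynomial in $\omega$ and of order $-\kappa$, $\kappa>1$. Then exactly one 4-potential satisfies Settings I to III and has the static potential $P$.

(c) Without spin, this 4-potential and its currents are
\begin{align}
X^k&=\av{v^kP(v\cdot\beta,\alpha)},& N^{Ak}&=\av{v^k\varrho^A(v\cdot\beta,\alpha)},\label{E7}\\
T^{Akl}&=\av{v^kv^le^A(v\cdot\beta,\alpha)},& {\sf S}^k&=\av{v^ks(v\cdot\beta,\alpha)},\label{E8}
\end{align}
with the static densities \R{E5}.
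\end{stm}

These formulas resemble those of kinetic theory. However, $\av{\cdot}$ is not a positive functional, and no dilute gas is presupposed.

\section{Exploitation of the Entropy Identity\label{EX}}
\subsection{Uniqueness}
\subsubsection{Reduction to John's equations}

Let $\partial^A_l:=\partial/\partial\beta^{Al}$. The difference of two potentials as in (a) has symmetric partial tensors and $P=0$. We fix $\alpha$ and consider the coefficient of one power of $\omega$. It is a covariant tensor $X_k(\beta)$, whose further indices are suppressed, and it satisfies
\begin{equation}\label{U1}
\partial^A_lX_k=\partial^A_kX_l\qquad\mbox{for all }A.
\end{equation}
Therefore $\partial^A_l\partial^B_mX_k$ is symmetric in $k,l$ and in $k,m$, and so in all three indices. In particular, $Y=X$ solves John's equations
\begin{equation}\label{U2}
\partial^A_l\partial^B_mY=\partial^A_m\partial^B_lY .
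\end{equation}

Next we show that $X$ vanishes on comoving states. For fixed $b$, let
\begin{equation}\label{U3}
\xi_k(y):=X_k(b_1y,\dots,b_Zy),\qquad y\in\mathcal C.
\end{equation}
By \R{U1}, $\partial\xi_k/\partial y^l$ is symmetric, and $P=0$ means $y^k\xi_k=0$. Differentiating the last relation gives $\xi_l+y^k\partial\xi_l/\partial y^k=0$. Thus $\xi$ is homogeneous of degree $-1$. Since $\kappa>1$, it follows that $\xi=0$.

Part (a) is now a consequence of the following statement.

\begin{stm}{Proposition 1}
Let $Y$ be a smooth, tensor-valued, Lorentz covariant function on $\mathcal C^Z$ of order $-\kappa<0$. If $Y$ solves \R{U2} and vanishes on all comoving states, then $Y=0$.
\end{stm}

\subsubsection{A singular wave equation}

We fix a frame and a state $\beta^A=(\beta^{A0},\bs\beta^A)$. For $t\geq0$, $r\geq0$ and $\bs x\in\mathbb R^3$ with $|\bs x|+r\leq1$, we define
\begin{equation}\label{U4}
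z^A:=e^t\big(\beta^{A0}+\bs x\cdot\bs\beta^A,\ r\bs\beta^A\big),\qquad U(t,\bs x,r):=Y(z^1,\dots,z^Z).
\end{equation}
Because $\beta^{A0}>|\bs\beta^A|$, the vectors $e^{-t}z^A$ stay in a compact subset of $\mathcal C$. Hence all derivatives of $U$ are $O(e^{-\kappa t})$, uniformly in $\bs x$ and $r$. The states with $r=0$ are comoving, so $U=0$ there. We have to show that $U(0,\bs 0,1)=Y(\beta)$ vanishes.

Covariance under boosts in the direction $i=1,2,3$ means
\begin{equation}\label{U5}
\sum_B\big(z^{Bi}\partial^B_0+z^{B0}\partial^B_i\big)Y=L_iY
\end{equation}
with constant matrices $L_i$. Applying $\partial^A_0$ and using \R{U2}, we obtain
\begin{equation}\label{U6}
\sum_Bz^{Bi}\partial^A_0\partial^B_0Y+\Big(1+\sum_Bz^{B0}\partial^B_0\Big)\partial^A_iY=L_i\partial^A_0Y .
\end{equation}
We multiply by $e^t\beta^{Ai}$ and sum over $A$ and $i$. The first term becomes $r\Delta U$, with the Laplacian in $\bs x$. On functions of $z$, the operator $\partial_t-r\partial_r$ acts as $\sum_Bz^{B0}\partial^B_0$, and $U_r=\sum_{A,i}e^t\beta^{Ai}\partial^A_iY$. Thus the second term becomes $(\partial_t-r\partial_r)U_r$, and the result is
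\begin{equation}\label{U7}
r\,(U_{rr}-\Delta U)=U_{tr}-\sum_iL_iU_{x_i}.
\end{equation}

Let $U_j:=\partial_r^jU|_{r=0}$, so that $U_0=0$. Differentiating \R{U7} $j$ times at $r=0$ gives
\begin{equation}\label{U8}
j\,(U_{j+1}-\Delta U_{j-1})=\partial_tU_{j+1}-\sum_iL_i\partial_{x_i}U_j,\qquad j\geq0.
\end{equation}
If $U_0,\dots,U_j$ vanish, then $U_{j+1}$ is proportional to $e^{jt}$. Since it decays, it vanishes too. By induction and Taylor's theorem,
\begin{equation}\label{U9}
|U_r|+|\nabla U|\leq C_nr^ne^{-\kappa t}\qquad\mbox{for every }n.
\end{equation}

\subsubsection{The energy estimate}

Using a Euclidean norm for the tensor components, we introduce
\begin{equation}\label{U10}
I(r):=\int_0^\infty\!dt\int_{|\bs x|\leq1-r}\big(|U_r|^2+|\nabla U|^2\big)\,d^3x,\qquad 0<r<1.
\end{equation}
Differentiation and integration by parts produce a surface term on $|\bs x|=1-r$ with the integrand $2U_r\cdot\partial_nU-|U_r|^2-|\nabla U|^2\leq0$. Omitting it and inserting \R{U7}, we find
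\begin{equation}\label{U11}
I'(r)\leq\frac1r\int_0^\infty\!dt\int_{|\bs x|\leq1-r}\Big(\partial_t|U_r|^2-2\sum_iU_r\cdot L_iU_{x_i}\Big)d^3x\ \leq\ \frac{M}{r}\,I(r).
\end{equation}
Here we used that the $t$-integral of $\partial_t|U_r|^2$ equals $-|U_r|^2_{t=0}\leq0$. The constant $M$ depends only on the $L_i$. Thus $r^{-M}I(r)$ does not increase, and by \R{U9} it tends to zero as $r\to0$. Consequently $I=0$, hence $U_r=0$ and $U=0$. This proves Proposition 1 and part (a).

\subsection{Existence without spin}

We define $X^k$ by \R{E7}$_1$. For $v\in H$ and $\beta$ in a compact subset of $\mathcal C^Z$, we have $v^0\geq1$, and $v\cdot\beta/v^0$ lies in a compact subset of $(0,\infty)^Z$. Because $P$ is of order $-\kappa$, derivatives of order $n$ with respect to $v$ satisfy
\begin{equation}\label{X1}
\big|\partial_v^n\big[v^kP(\lambda\,v\cdot\beta,\alpha)\big]\big|\leq C_n\lambda^{-\kappa}(v^0)^{1-\kappa-n},\qquad\lambda\geq1.
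\end{equation}
The same bounds hold after any number of differentiations with respect to $\beta$ and $\alpha$. According to Appendix \ref{APP}, $X^k$ is therefore well defined, smooth, covariant and of order $-\kappa$, and we may differentiate under the integral.

Then \R{E3} and \R{E5} give the expressions for $N^{Ak}$ and $T^{Akl}$, the latter being symmetric. Inserting them into \R{E1} gives the expression for ${\sf S}^k$. On comoving states, the reproducing property \R{A3} yields
\begin{equation}\label{X2}
u_kX^k=\av{(v\cdot u)\,P\big((v\cdot u)b,\alpha\big)}=P(b,\alpha).
\end{equation}
Together with (a), this proves (c), and (b) without spin.

\subsection{Existence with spin}

In the rest frame of $u$, the static potential is a rotation invariant polynomial in the vectors $\omega^A_{ab}u^b$ and ${}^*\omega^A_{ab}u^b$. Such invariants are generated by scalar and triple products \cite{WEY}, which are even in $u$. Hence $P$ is a finite sum of terms
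\begin{equation}\label{S1}
f(b,\alpha)\,q^{l_1\dots l_{2j}}(\omega)\,u_{l_1}\cdots u_{l_{2j}},
\end{equation}
with covariant polynomials $q$ and functions $f$ of order $-\kappa$. It suffices to construct, for every $j$ and $f$, a covariant solution $X_{k|l_1\dots l_{2j}}$ of \R{U1} of order $-\kappa$ whose static potential is $f\,u_{l_1}\cdots u_{l_{2j}}$. Contraction with $q$ then gives the required 4-potential. The case $j=0$ has just been treated, and we proceed by induction.

Consider the covariant operators
\begin{equation}\label{S2}
(\mathcal L_{mn}X)_k:=\sum_A\beta^A_m\partial^A_nX_k+g_{km}X_n .
\end{equation}
They preserve the order. They also preserve \R{U1}, because
\begin{equation}\label{S3}
\partial^B_p(\mathcal L_{mn}X)_k=\sum_A\beta^A_m\partial^A_n\partial^B_pX_k+g_{pm}\partial^B_kX_n+g_{km}\partial^B_pX_n
\end{equation}
is symmetric in $p,k$. On the function $y^k\xi_k(y)$, formed with \R{U3}, $\mathcal L_{mn}$ acts as $y_m\partial/\partial y^n$. For the solution belonging to $j$ and $f$, this function is $|y|^{1-2j}y_{l_1}\cdots y_{l_{2j}}f(|y|b,\alpha)$. Therefore $\mathcal L_{mn}X$ has the static potential
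\begin{equation}\label{S4}
u_mu_nu_{l_1}\cdots u_{l_{2j}}\,\tilde f+f\sum_{i=1}^{2j}g_{nl_i}u_m\prod_{i'\neq i}u_{l_{i'}},\qquad
\tilde f:=\Big(1-2j+\sum_Ab_A\pd{}{b_A}\Big)f .
\end{equation}
The terms of the sum contain only $2j$ factors $u$, so the induction hypothesis allows us to subtract them. Moreover, every $\tilde f$ of order $-\kappa$ is obtained, namely from
\begin{equation}\label{S5}
f(b,\alpha)=-\int_1^\infty\lambda^{-2j}\tilde f(\lambda b,\alpha)\,d\lambda ,
\end{equation}
which converges and is of order $-\kappa$ because $\kappa>1$. This completes the induction and the proof of Theorem 1.

\subsection{The role of the settings}

Two examples with $Z=2$ show that the hypotheses in (a) cannot be omitted. First, let $F\neq0$ be smooth with compact support in $(-\infty,0)$, and let
\begin{equation}
X^k=d^kF(d\cdot d),\qquad d:=\beta^1-\beta^2 .
\end{equation}
This potential has symmetric partial tensors and $P=0$. It even tends to zero along each single ray $\lambda\beta$, but not uniformly as required by Setting II. Secondly, let
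\begin{equation}
X_k=(\partial^1_k+\partial^2_k)\chi,\qquad
\chi:=\big[(\beta^1\cdot\beta^2)^2-|\beta^1|^2|\beta^2|^2\big]e^{-|\beta^1|-|\beta^2|}.
\end{equation}
Settings I and II hold, and the total tensor $T^{1kl}+T^{2kl}$ is symmetric. We have $P=0$, because $\chi\geq0$ vanishes on comoving states. But $X\neq0$, because $\chi$ is not constant under common translations of $\beta^1$ and $\beta^2$. So the symmetry of the total tensor does not suffice.

\section{Thermodynamics of a Mixture\label{MIX}}

In this section, the spin is omitted and Settings I to III are presupposed.

\subsection{Partial pressures and entrainment}

On comoving states, isotropy gives $T^A_{kl}=e^Au_ku_l-p^Ah_{kl}$ with partial pressures $p^A(b,\alpha)$. The tensor $\partial^B_mT^A_{kl}$ is isotropic and totally symmetric, and its contraction with $u^m$ is $\partial T^A_{kl}/\partial b_B$. Consequently,
\begin{equation}\label{M1}
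\partial^B_mT^A_{kl}=\pd{e^A}{b_B}u_ku_lu_m-\pd{p^A}{b_B}\big(u_kh_{lm}+u_lh_{mk}+u_mh_{kl}\big).
\end{equation}
A common change of velocity, $\delta\beta^B=b_B\delta u$, changes $T^A_{kl}$ by $(e^A+p^A)(u_k\delta u_l+u_l\delta u_k)$. Comparison with \R{M1} gives
\begin{equation}\label{M2}
e^A+p^A=-\sum_Bb_B\pd{p^A}{b_B}.
\end{equation}
That means $e^A(\lambda b,\alpha)=-\partial_\lambda[\lambda p^A(\lambda b,\alpha)]$, and integration using Setting II results in
\begin{equation}\label{M3}
p^A=\int_1^\infty e^A(\lambda b,\alpha)\,d\lambda=-\pd{\Phi}{b_A},\qquad
\Phi:=\int_1^\infty P(\lambda b,\alpha)\frac{d\lambda}{\lambda},\qquad
\sum_Ab_Ap^A=P .
\end{equation}
In a static gravitational field, Tolman's law makes the $b_A$ proportional to the lapse $\lambda$, while $\alpha$ is constant. So \R{M3} extends Dalton's law to interacting components: each partial pressure carries the weight of its own component in the equilibrium column above the point considered.

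Now let the multipliers acquire small spatial parts, $\delta\beta^B=\eta^B$ with $\eta^B\cdot u=0$. From \R{M1} and from $\partial^B_mN^A_k=-\partial T^B_{km}/\partial\alpha^A$ we obtain
\begin{gather}
\delta T^{Akl}=\sum_BK_{AB}\big(u^k\eta^{Bl}+u^l\eta^{Bk}\big),\qquad
\delta N^{Ak}=\sum_B\pd{p^B}{\alpha^A}\eta^{Bk},\label{M4}\\
K_{AB}:=-\pd{p^A}{b_B}=\frac{\partial^2\Phi}{\partial b_A\partial b_B}.\label{M5}
\end{gather}
The coefficients with $A\neq B$ describe {\em entrainment}: the motion of one component carries momentum and mass of another one. They are static derivatives of the partial pressures.

\subsection{Additivity of 4-entropies}

Lorentz covariance of $X^k$ and \R{E3} imply
\begin{equation}
g^{kl}X^m-g^{km}X^l=\sum_A\big(T^{Akm}\beta^{Al}-T^{Akl}\beta^{Am}\big).
\end{equation}
Contracting $k$ with $l$ expresses $3X^m$ by the partial tensors. Inserting this into \R{E1}, we obtain in all states
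\begin{equation}\label{M6}
{\sf S}^k=\sum_AS^{Ak},\qquad
S^{Ak}:=\tfrac43T^{Akl}\beta^A_l-\tfrac13T^{Al}{}_l\,\beta^{Ak}-\alpha^AN^{Ak}.
\end{equation}
Each $S^{Ak}$ is built from the currents and multipliers of the $A$-component alone. On comoving states it equals $(e^A+p^A-\mu^A\varrho^A)u^k/\Theta^A$. An additive decomposition of the 4-entropy, which is an axiom in \cite{MU}, is thus derived here, even for non-additive $s$. The stronger property that the components do not influence each other is characterized as follows.

\begin{stm}{Proposition 2}
The following statements are equivalent.
(i) $P=\sum_AP^A(b_A,\alpha^A)$.
(ii) $N^{Ak}$, $T^{Akl}$ and $S^{Ak}$ depend only on $\beta^A$ and $\alpha^A$.
(iii) All coefficients with $A\neq B$ in \R{M4} vanish identically.
\end{stm}

Indeed, (i) implies (ii) by \R{E7}, \R{E8} and \R{M6}, and (ii) evidently implies (iii). If (iii) holds, $p^A$ depends only on $b_A$ and $\alpha^A$, and (i) follows from \R{M3}$_3$. This is a relativistic analogue of the rigidity found in \cite{BR2}. It shows what a non-additive entropy requires, namely entrainment, and \R{M4} gives its exact amount.

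\subsection{Hyperbolicity and causality}

By \R{E3}, the balances form a symmetric system for the multipliers, whose coefficient matrices are the Hessians of $X^k$. Let $Q^k:=d^2X^k$ be the second differential for a variation $(\delta\beta,\delta\alpha)$. The system is symmetric hyperbolic with respect to $u$ if $u_kQ^k>0$ for all non-zero variations. Following \cite{GL}, we call a state {\em causal} if $Q^k\in\mathcal C$ for all of them.

At a comoving state, we write $\delta\beta^A=\delta b_Au+\eta^A$ and denote by $\delta p^A$ the differential of $p^A$ for the variation $(\delta b,\delta\alpha)$. Then \R{M1} and \R{M4} give, in the rest frame,
\begin{equation}\label{C1}
Q^0=d^2P+\sum_{A,B}K_{AB}\,\bs\eta^A\cdot\bs\eta^B,\qquad \bs Q=2\sum_A\delta p^A\,\bs\eta^A .
\end{equation}

\begin{stm}{Proposition 3}
Let the Hessian of $P$ be positive definite everywhere, that means, let the mixture at rest be thermodynamically stable. Then the balances are symmetric hyperbolic near every comoving state. A comoving state is causal if and only if
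\begin{equation}\label{C2}
\sum_{A,B}(K^{-1})_{AB}\,\delta p^A\delta p^B<d^2P\qquad\mbox{for all }(\delta b,\delta\alpha)\neq0 .
\end{equation}
A sufficient condition is that the Hessian of $P-\Phi$ is positive definite.
\end{stm}

For the proof, note that $d^2\Phi$ is an integral of positive definite forms by \R{M3}. So $K$ is positive definite, and $Q^0>0$ for non-zero variations. Minimizing $Q^0-\bs n\cdot\bs Q$ over the $\bs\eta^A$, for a unit vector $\bs n$, gives \R{C2}. Finally, since $p^A=-\partial\Phi/\partial b_A$, the left-hand side of \R{C2} is the squared length of the orthogonal projection of $(\delta b,\delta\alpha)$ onto the $b$-directions, in the scalar product $d^2\Phi$. It is therefore at most $d^2\Phi$.

\subsection{Example: an interacting 2-component mixture}

Let $P^1$, $P^2$, $P^{12}$ be static potentials of causal 1-component fluids satisfying Setting II. With constants $c_1,c_2>0$, consider
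\begin{equation}
P=P^1(b_1,\alpha^1)+P^2(b_2,\alpha^2)+P^{12}(c_1b_1+c_2b_2,\alpha^1+\alpha^2).
\end{equation}
If $P^{12}\propto e^{\alpha^1+\alpha^2}$, the last term is a second virial term, as produced by bound pairs. By \R{E7} and \R{A3}, its contribution to $X^k$ is that of a perfect fluid with the 4-temperature $\bar\beta:=c_1\beta^1+c_2\beta^2$. Denoting the energy-momentum tensor of this fluid by $\bar T^{kl}$, the interaction tensors of \cite{MU} are
\begin{equation}
W^{1kl}_2=c_1\bar T^{kl}(\bar\beta,\alpha^1+\alpha^2),\qquad W^{2kl}_1=c_2\bar T^{kl}(\bar\beta,\alpha^1+\alpha^2).
\end{equation}
The vector $Q^k$ is a sum of three vectors, each in $\mathcal C$ or zero, and the first two vanish together only for the zero variation. Hence this non-additive mixture is causal for all relative velocities and all temperature ratios.

\section{Entropy Production and Equilibrium\label{EQ}}
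\subsection{Entropy production and supply}

We now admit spin and arbitrary dissipative currents, in particular viscous stresses, heat fluxes and non-symmetric tensors. Let $X^k$ be the potential of Theorem 1(b), and let $\Delta$ denote the deviation of a current from its reversible value \R{E3}. We define the 4-entropy by \R{E1} with the complete currents. Differentiation and use of \R{B1} and \R{E3} give the exact balance ${\sf S}^k{}_{;k}=\sigma+\varphi$, where
\begin{align}
\varphi={}&\sum_A\Big(\beta^A_lk^{Al}_{ex}-\alpha^A\Gamma^A_{ex}-\tfrac12\omega^A_{ab}m^{Aab}_{ex}\Big),\\
\sigma={}&\sum_A\Big(\Delta T^{Akl}(\beta^A_{l;k}-\omega^A_{kl})-\Delta N^{Ak}\alpha^A_{;k}-\tfrac12\Delta S^{Akab}\omega^A_{ab;k}\Big)\nonumber\\
&+\sum_A\Big((\beta^A_l-\beta^Z_l)k^{Al}_{in}-\tfrac12(\omega^A_{ab}-\omega^Z_{ab})m^{Aab}_{in}\Big)-\sum_rR_r\sum_A\nu^A_r\alpha^A.\label{Q1}
\end{align}
Every term of $\sigma$ is a product of a dissipative flux and a force. The reversible interaction produces no entropy.

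\subsection{Killing relation of the 4-temperature}

Consider a closed mixture in a connected region of Minkowski space. We call it {\em strictly dissipative} if the fluxes in \R{Q1} vanish when all forces do, and if $\sigma>0$ otherwise. By the classical argument \cite{IS}, $\sigma$ then vanishes throughout the region if and only if
\begin{equation}\label{Q2}
\beta^A_l=\beta_l,\qquad \beta_{l;k}=\omega^A_{kl},\qquad \alpha^A={\rm const},\qquad\sum_A\nu^A_r\alpha^A=0 .
\end{equation}
In particular, the common 4-temperature is a Killing vector, and the $\omega^A$ are constant.

Conversely, the fields \R{Q2} solve each partial balance separately, whatever the interaction is. The divergence of any reversible current is a derivative of $\sum_B\partial^B_mX_k$ with respect to a multiplier, contracted with $\beta^{m;k}$. The first factor is symmetric in $k,m$ by \R{U1} and the second is anti-symmetric, so the divergence vanishes. This extends the 1-component computation of \cite{AGSS}.

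\section{Special Case: Newtonian Mixtures\label{NEW}}
\subsection{The potentials}

We consider the partial balances of mass, momentum and energy without spin. Their multipliers are $a_A\in\mathbb R$, $\bs w_A\in\mathbb R^3$ and $-b_A<0$, as in \cite{RS,BR2}. The derivatives of potentials $(X^0,\bs X)$ with respect to these multipliers are the corresponding densities and fluxes. We require three properties.

First, the mass flux of each component equals its momentum density,
\begin{equation}\label{N1}
\pd{\bs X}{a_A}=\pd{X^0}{\bs w_A}.
\end{equation}
Secondly, $X^0$ is invariant under the Galilei transformations
\begin{equation}\label{N2}
\bs w_A\to\bs w_A+b_A\bs V,\qquad a_A\to a_A-\bs w_A\cdot\bs V-\tfrac12b_A\bs V^2 .
\end{equation}
Thirdly, the potentials are smooth and {\em decay rapidly}: every derivative, including that of order zero, is bounded by $C_n(1+|\max_Aa_A|)^{-n}$ for every $n$, on sets where $a$ is bounded above and $(b,\bs w)$ varies in a compact set. The static potential $P(b,a):=X^0|_{\bs w=0}$ is again the Legendre transform of the static entropy.

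\begin{stm}{Theorem 2}
For every smooth, rapidly decaying $P$, exactly one pair of potentials has these three properties and the static potential $P$. It is
\begin{gather}
(X^0,\bs X)=\int(1,\bs v)\,F\big(b,\ a+\bs w\cdot\bs v-\tfrac12b\bs v^2\big)\,d^3v,\label{N3}\\
F(b,a):=\frac{1}{2^{3/2}\pi^2}\int_0^\infty\frac{\partial^2}{\partial\tau^2}P(b,a-\tau b)\,\frac{d\tau}{\sqrt\tau}.\label{N4}
\end{gather}
The partial stresses are symmetric. With $\varrho^A=\partial P/\partial a_A$, the partial pressures are
\begin{equation}\label{N5}
p^A=\int_0^\infty\varrho^A(b,a-\tau b)\,d\tau .
\end{equation}
If the Hessian of $P$ is positive definite everywhere, the balances are symmetric hyperbolic near every state with a common velocity.
\end{stm}

\subsection{Existence}

The expressions \R{N3} and \R{N4} decay rapidly. Differentiation under the integral gives \R{N1} and the symmetry of the stresses, and the shift $\bs v\to\bs v+\bs V$ gives the Galilei invariance. Let $G(\tau):=P(b,a-\tau b)$. At $\bs w=0$ we introduce $\tau+\bs v^2/2$ as the new integration variable and use \R{A2}, which yields
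\begin{equation}
X^0=\int_0^\infty\tau\,G''(\tau)\,d\tau=G(0)=P .
\end{equation}
The momentum flux at $\bs w=0$ is $\int v_iv_j\,\partial F/\partial a_A\,d^3v$. An integration by parts in $\bs v$ turns it into $p^A\delta_{ij}$ with \R{N5}. In the same way, the Hessian of $X^0$ at $\bs w=0$ consists of two diagonal blocks, the Hessian of $P$ and
\begin{equation}
\frac{\partial^2X^0}{\partial w_{Ai}\partial w_{Bj}}=\delta_{ij}\int_0^\infty\frac{\partial^2P}{\partial a_A\partial a_B}(b,a-\tau b)\,d\tau .
\end{equation}
Both are positive definite if the Hessian of $P$ is. Since \R{N2} is linear in the multipliers, this carries over to all states $\bs w_A=b_A\bs V$.

\subsection{Uniqueness}

Let $P=0$. From \R{N1} and \R{N2} follow
\begin{equation}\label{N6}
\frac{\partial^2X^0}{\partial a_A\partial\bs w_B}=\frac{\partial^2X^0}{\partial a_B\partial\bs w_A},\qquad
\sum_B\Big(b_B\pd{}{\bs w_B}-\bs w_B\pd{}{a_B}\Big)X^0=0 .
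\end{equation}
For a fixed state and $0\leq r\leq1$, let $U(\tau,\bs x,r):=X^0(b,\,a+\bs x\cdot\bs w-\tau b,\,r\bs w)$, so that $U=0$ at $r=0$. Applying $\sum_A\bs w_A\,\partial/\partial a_A$ with the fixed $\bs w_A$ to \R{N6}$_2$ and using \R{N6}$_1$ gives $U_{\tau r}+r\Delta U=0$. Hence
\begin{equation}\label{N7}
\partial_r(U_\tau^2)=-2r\,\nabla\cdot(U_\tau\nabla U)+r\,\partial_\tau|\nabla U|^2 .
\end{equation}
We choose $\gamma>2\max_A|\bs w_A|/b_A$ and set $\phi:=\gamma|\bs x|+\gamma^2(r^2-1)/2$. In the region $\tau\geq\phi$, the derivatives of $U$ decay rapidly in $\tau+|\bs x|$. Since $\phi_r=r|\nabla\phi|^2$, integration of \R{N7} results in
\begin{equation}
\frac{d}{dr}\int d^3x\int_\phi^\infty U_\tau^2\,d\tau=-r\int\big|U_\tau\nabla\phi+\nabla U\big|^2_{\tau=\phi}\,d^3x\ \leq0 .
\end{equation}
The integral on the left vanishes at $r=0$ and therefore for all $r\leq1$. By the decay, $U=0$ in the region, which contains the point $(\tau,\bs x,r)=(0,\bs0,1)$. Thus $X^0=0$. By \R{N1}, $\bs X$ is then independent of $a$, and it vanishes by the decay. This proves Theorem 2.

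The pressures \R{N5} satisfy $\sum_Ab_Ap^A=P$, which is the weighted Euler relation of \cite{BR1}. There is no conflict with \cite{BR2}: for a non-additive entropy, the fluxes generated by \R{N3} differ from the Euler fluxes as soon as the components move relative to each other.

\section{Summary}

For a mixture with separate balances in divergence form, the reversible part of the entropy identity contains no freedom beyond the static equation of state and the anti-symmetric parts of the partial energy-momentum tensors. With symmetric tensors, every smooth static potential which obeys the vacuum condition, and which is polynomial in the spin potentials, is realized exactly once. The realization exists for all relative velocities and temperature ratios.

Without spin, all currents are given by one invariant integral. Each partial pressure is the weight of its component in an equilibrium column, the entrainment coefficients are derivatives of these pressures, and the 4-entropy splits into partial 4-entropies. Static stability implies symmetric hyperbolicity near comoving states, and their causality is decided by the static inequality \R{C2}. Existence, uniqueness and hyperbolicity hold for Newtonian mixtures as well.

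The dissipative coefficients and the exchange rates are not fixed by statics. Causality for arbitrary relative velocities has been shown only for the class of examples given. No causality statement is made for mixtures with spin or for gradient-dependent constitutive equations, and phase transitions are excluded by the smoothness of $P$.

\section{Appendix}
\subsection{The invariant functional\label{APP}}

Let $f$ be smooth on $\mathcal C$, and let its derivatives of order $n$ satisfy
\begin{equation}\label{A1}
|\partial_v^nf|\leq C_n(v^0)^{\gamma-n}\quad\mbox{on }H,\qquad\mbox{for some }\gamma<1.
\end{equation}
This class is Lorentz invariant, because the time components of $v\in H$ in two frames are comparable. We have $\mathcal D^2f=O((v^0)^{\gamma-4})$ and
\begin{equation}\label{A2}
\int_{\bs v^2<\tau}\frac{d^3v}{\sqrt{\tau-\bs v^2}}=\pi^2\tau .
\end{equation}
Taking $\tau=(v^0)^2-1$, we see that \R{E6} converges absolutely, with a bound depending only on $\gamma,C_0,C_1,C_2$.

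{\em Invariance.} Let $G(x):=x_+^{-1/2}$. The operator $(2v^0)^{-1}\partial/\partial v^0$ acts on distributions of the form $G(v\cdot v-1)$ on $\mathcal C$ by differentiating $G$, and its adjoint is $-\mathcal D$. If $f$ vanishes for large $v^0$, then $\av{f}$ is therefore the value on $f$ of the distribution $(2/\pi^2)G''(v\cdot v-1)$, which is Lorentz invariant. For general $f$, we use $f_R:=f\,\psi(v^0/R)$ with a smooth cut-off function $\psi$. The $f_R$ satisfy \R{A1} uniformly in $R\geq1$ in any fixed frame. Dominated convergence in both frames gives the invariance of $\av{f}$.

{\em Reproducing property.} If $f(v)=\zeta(v\cdot u)$ satisfies \R{A1} for a 4-velocity $u$, then
\begin{equation}\label{A3}
\av{\zeta(v\cdot u)}=\zeta(1).
\end{equation}
By invariance we may take $u=(1,\bs0)$. With $E:=v^0$, \R{A2} and two integrations by parts give
\begin{equation}
\av{\zeta}=2\int_1^\infty(E^2-1)\,\mathcal D^2\zeta\,dE=-2\int_1^\infty\mathcal D\zeta\,dE=\zeta(1),
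\end{equation}
where the boundary terms at infinity vanish because $\gamma<1$.

\end{document}
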